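\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}\ \,}

\begin{document}

\title{Inverse transport without ballistic particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the forward-peaked regime of radiative transfer, scattering is a classical or fractional
diffusion on the sphere, and the singularities on which inverse transport theory relies disappear.
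We prove that the time-dependent albedo operator still determines the order of the diffusion, its
spatially varying strength, and the attenuation. This holds in every dimension $d\ge2$, without
smallness assumptions, and in the presence of an unknown integrable scattering kernel. If this
kernel is of Henyey--Greenstein type, it is determined too. If it is absent, isotropic sources and
angularly averaged measurements suffice. The proofs use energy estimates and bounds on velocity
averages.
\end{abstract}
\maketitle

\section{Introduction}

Electrons in matter and photons in tissue undergo a very large number of very small deflections.
Their density $f(t,x,v)$ at time $t$, position $x\in\R^d$ and direction $v\in\Ss:=\Ss^{d-1}$ is
modeled by the kinetic equation
\begin{equation}\label{eq:main}
 \partial_tf+v\cdot\nabla_xf+b(x)L_sf+\sigma(x)f=Kf,\qquad
 Kf=\int_\Ss k(x,v,v')f(t,x,v')\rd v'.
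\end{equation}
Here $\sigma$ is the attenuation, the integrable kernel $k$ describes occasional large deflections,
and $bL_s$ describes the small ones. Writing $n=d-1$, we set
\[
 L_1=-\Delta_\Ss,\qquad
 L_su(v)=c_{n,s}\ \mathrm{p.v.}\!\int_\Ss\frac{u(v)-u(v')}{|v-v'|^{n+2s}}\rd v'\quad(0<s<1),
\]
where $c_{n,s}$ is the constant in the analogous formula for $(-\Delta)^s$ on $\R^n$. When $k=0$,
this is the Fokker--Planck equation \cite{Pomraning} if $s=1$, and the fractional Fokker--Planck
equation \cite{AS,GPR} if $s<1$.

The inverse problem is to find the coefficients from boundary measurements. For $b=0$ it was solved
by Choulli and Stefanov \cite{CS96,CS99}, who read off $\sigma$ from the particles that never
scatter and $k$ from those that scatter once. Stability and angularly averaged data were treated in
\cite{BJ10,BJ09}. See \cite{Bal} for a review, and \cite{Chung,LZ} for recent work on other domains
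and models. All of this theory needs a finite collision rate.

For $b>0$ every particle scatters infinitely often, and the equation is hypoelliptic
\cite{AS,GPR}. The inverse problem in this regime is brought up in \cite{Bal}. The closest earlier
works are those of Chen, Li and Wang \cite{CLW}, who study a linearized problem along the
Fokker--Planck limit, and of Bal and Palacios \cite{BP1,BP2}, who approximate stationary solutions
by pencil beams when $b$ is small. To our knowledge, it has remained open whether the albedo
operator of \eqref{eq:main} determines $b$ and $\sigma$, even when $k=0$ and $s=1$. We show that it
does.

\subsection{Decomposition without singularities}
Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded convex domain with $C^1$ boundary and outward
normal $\nu$, and let $T>\operatorname{diam}\Omega$. Put
\[
 Q=(0,T)\times\Omega,\qquad
 \Sigma_\pm=\{(t,x,v)\in(0,T)\times\partial\Omega\times\Ss:\ \pm v\cdot\nu(x)>0\},
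\]
and give $\Sigma_\pm$ the measure $\mathrm d\xi=|v\cdot\nu|\rd t\rd S_x\rd v$. All functions are
real. The albedo operator is
\[
 \cA:\phi\mapsto f|_{\Sigma_+},\qquad\text{where $f$ solves \eqref{eq:main} with }
 f|_{t=0}=0,\quad f|_{\Sigma_-}=\phi .
\]

Our argument resembles the version of singular decomposition due to Li and Sun \cite{LS}. They concentrate
the source and the detector around a ray and compute only the leading terms of the solution. The
rest is bounded by energy estimates and velocity averaging, and the scattering coefficient is found
from nearly forward scattering. This scheme does not need a full expansion in the number of
collisions, which is unavailable for \eqref{eq:main}. What we need is a replacement for the
ballistic term.

To find one, fix a chord of $\Omega$, that is, a segment through $\Omega$ from
$x^\In\in\partial\Omega$ to $x^\Out=x^\In+\ell\omega\in\partial\Omega$, with $\omega\in\Ss$. Choose
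times $0<t^\In<t^\Out=t^\In+\ell<T$. Let $\one^\In$ and $\one^\Out$ be the indicators of the
$\delta$-neighborhoods of $(t^\In,x^\In)$ and $(t^\Out,x^\Out)$, which we call the gates. Compose
$\cA$ with multiplication operators to form
\begin{equation}\label{eq:gated}
 \cA_{\lambda,\delta}=\one^\Out e^{-\lambda(t-x\cdot\omega)}\,\cA\,
 e^{\lambda(t-x\cdot\omega)}\one^\In .
\end{equation}
The exponentials favor particles that arrive early. They add the absorption
$\lambda(1-v\cdot\omega)$ to the equation, and this balances $bL_s$ at angles of size
$\lambda^{-1/(2+2s)}$. At each point, the weighted solution relaxes to the ground state of the sum
of these two operators. That ground state replaces the ballistic term, and its decay along the chord
gives
\begin{equation}\label{eq:formula}
 \lim_{\delta\to0}\limsup_{\lambda\to\infty}
 \left|\frac{\log\|\cA_{\lambda,\delta}\|_{L^2\to L^2}}{\lambda^{s/(1+s)}}
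 +\mu_s\int_0^\ell b(x^\In+\tau\omega)^{\frac1{1+s}}\rd\tau\right|=0 .
\end{equation}
Here $\mu_s>0$ is the lowest eigenvalue of $(-\Delta)^s+\frac12|y|^2$ on $\R^n$. In particular,
$\mu_1=n/\sqrt2$.

Several ingredients have other precedents. Early photons are studied by path integrals in
\cite{PWIF}. Our weight is of Agmon type \cite{Agmon}, and a principal eigenvalue in $v$ serves as
a Hamiltonian in \cite{BC}. Testing an integral identity with products of beams is standard for the
wave equation \cite{RaSy}.

\subsection{Main results}
We call $(s,b,\sigma,k)$ \emph{admissible} if $s\in(0,1]$, $b$ is the restriction of a positive
function in $C^2(\R^d)$, $\sigma\in L^\infty(\Omega)$, and $k$ is measurable with
\[
 |k(x,v,v')|\le\kappa(v\cdot v')\quad\text{for some $\kappa$ such that}\quad
 \|\kappa\|_1:=\int_\Ss\kappa(v\cdot v')\rd v'<\infty .
\]
In the following theorems $(s_j,b_j,\sigma_j,k_j)$, $j=1,2$, are admissible, with albedo operators
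$\cA_j$. Equalities of bounded measurable functions hold almost everywhere in $\Omega$.

\begin{thm}\label{thm:main}
Formula \eqref{eq:formula} holds for all admissible coefficients and every chord. If $\cA_1=\cA_2$,
then $s_1=s_2$, $b_1=b_2$ and $\sigma_1=\sigma_2$.
\end{thm}

The kernels $k_1$ and $k_2$ need not agree and may change sign. The theorem therefore covers
singular kernels $h(x,v\cdot v')|v-v'|^{-n-2s}$ of the type considered in \cite{AS}, with $h$
uniformly H\"older continuous in its second variable and $h(\cdot,1)=c_{n,s}b$.

The second result uses no angular information. For $\phi=\phi(t,x)$ define
\[
 \cB\phi(t,x)=\int_{v\cdot\nu(x)>0}\cA\phi(t,x,v)\,v\cdot\nu(x)\rd v .
\]

\begin{thm}\label{thm:avg}
Suppose $k_1,k_2\ge0$ and $\cB_1=\cB_2$. Then $s_1=s_2$ and $b_1=b_2$. If in addition $k_1=k_2$ and
$\sigma_1,\sigma_2\in C(\bar\Omega)$, then $\sigma_1=\sigma_2$.
\end{thm}

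The third result concerns the integrable kernel.

\begin{thm}\label{thm:k}
Suppose $k_j=k_j(x,\eta)$, where $\eta=v\cdot v'$, and $k_j(x,\cdot)$ is bounded in $C^1[-1,1]$
uniformly in $x$. If $\cA_1=\cA_2$, then
\[
 k_1(x,1)=k_2(x,1),\qquad \partial_\eta k_1(x,1)=\partial_\eta k_2(x,1).
\]
\end{thm}

These two values determine the whole kernel in the standard models of Section~\ref{sec:examples}.
We do not prove that an arbitrary $k$ is determined, and we do not treat stationary measurements or
stability.

Theorems~\ref{thm:main} and~\ref{thm:avg} are proved in Section~\ref{sec:b}, and
Theorem~\ref{thm:k} in Section~\ref{sec:k}. The appendices contain the forward theory and two
lemmas about operators on the sphere.

\section{Diffusion and Attenuation Coefficients}\label{sec:b}

We write $\|\cdot\|$ for the norm of $L^2(\Ss)$, and $\ip{\cdot,\cdot}$ both for its inner product
and for the pairing between $H^{-s}(\Ss)$ and $H^s(\Ss)$. The $L^2$ norms on $Q\times\Ss$ and
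$\Sigma_\pm$ are $\|\cdot\|_Q$ and $\|\cdot\|_\pm$. Let $\cE(u,u')=\ip{L_su,u'}$ and
$\cT=\partial_t+v\cdot\nabla_x$. Solutions are taken in the space
\[
 Y=\{f\in L^\infty(Q\times\Ss)\cap L^2(Q;H^s):\ \cT f\in L^2(Q;H^{-s})\},
\]
which is stable under multiplication by $C^1(\bar Q\times\Ss)$. The following lemma is proved in
Appendix~\ref{app:wp}.

\begin{lem}\label{lem:wp}
Elements of $Y$ have bounded traces on $\Sigma_\pm$ and at $t=0,T$. For $f,h\in Y$,
\begin{equation}\label{eq:green}
 \int_Q\big(\ip{\cT f,h}+\ip{\cT h,f}\big)
 =\int_{\Sigma_+}fh\rd\xi-\int_{\Sigma_-}fh\rd\xi+\Big[\int_\Omega\ip{f,h}\rd x\Big]_{t=0}^{t=T}.
\end{equation}
For each $\phi\in L^\infty(\Sigma_-)$, equation \eqref{eq:main} has a unique solution $f\in Y$ with
$f|_{t=0}=0$ and $f|_{\Sigma_-}=\phi$. It satisfies $\|\cA\phi\|_+\le C\|\phi\|_-$. If $k\ge0$ and
$\phi\ge0$, then $f$ and its traces are nonnegative. The same statements hold for the adjoint
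problem
\begin{equation}\label{eq:adj}
 -\cT h+bL_sh+\sigma h=K^*h,\qquad h|_{t=T}=0,\qquad h|_{\Sigma_+}=\psi .
\end{equation}
\end{lem}

\subsection{The weighted equation}
Fix $\omega\in\Ss$. For small $\eps>0$ set
\[
 z=\frac{v-\omega}{\eps},\qquad m=(1+|z|^2)^{1/2},\qquad
 \|u\|_*^2=\|mu\|^2+\eps^{2s}\cE(u,u).
\]
Note that $1-v\cdot\omega=\eps^2|z|^2/2$. Throughout, $c$ and $C$ are positive constants
independent of $\eps$. For $\beta>0$ and $q\in\R^d$ consider the self-adjoint operator on $L^2(\Ss)$
\[
 A(\beta,q)=\beta\eps^{2s}L_s+\tfrac12|z|^2-q\cdot z .
\]
We compare it with $A_0(\beta)=\beta(-\Delta)^s+\frac12|y|^2$ on $\omega^\perp\simeq\R^n$ through
the chart $v_\eps(y)=\eps y+(1-\eps^2|y|^2)^{1/2}\omega$. Let $U_\beta\ge0$ be the normalized
ground state of $A_0(\beta)$. The next lemma is proved in Appendix~\ref{app:gs}.

\begin{lem}\label{lem:gs}
Let $J\subset(0,\infty)$ be a compact interval. For $\beta\in J$ and sufficiently small $\eps+|q|$,
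the lowest eigenvalue $\Lambda(\beta,q)$ of $A(\beta,q)$ is simple and has a normalized
eigenfunction $\Phi\ge0$. Both $\Lambda$ and $\Phi\in H^s$ are smooth in $(\beta,q)$, and the
following hold with uniform constants.
\begin{enumerate}
\item[(a)] $\ip{(A-\Lambda)u,u}\ge c\|u-\ip{u,\Phi}\Phi\|_*^2$ for all $u\in H^s$.
\item[(b)] $\|\Phi\|_*+\|\nabla_{\beta,q}\Phi\|_*\le C$, the derivatives of $\Lambda$ of order at
most two are bounded by $C$, and $\|\Phi\|_{L^\infty}\le C\eps^{-N}$ for some $N$.
\item[(c)] $|\nabla_q\Lambda|=|\ip{z\Phi,\Phi}|\le C(\eps+|q|)$.
\item[(d)] As $(\eps,q)\to0$, we have $\Lambda\to\mu_s\beta^{1/(1+s)}$ uniformly on $J$, and
$\eps^{n/2}\Phi\circ v_\eps\to U_\beta$ in $L^2_{\rm loc}(\R^n)$.
\end{enumerate}
\end{lem}

Let $B\supset\bar\Omega$ be a closed ball centered at the origin, and take $J\supset b(B)$. For a
function $h$ on $B$ put
\[
 I[h](x)=\int_0^{x\cdot\omega}h(x-\tau\omega)\rd\tau,\qquad\text{so that}\quad
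 \omega\cdot\nabla I[h]=h .
\]
Define
\begin{gather*}
 \Theta=I[\Lambda(b,0)],\qquad
 S(t,x)=\eps^{-2-2s}(x\cdot\omega-t)+\eps^{-2s}\Theta(x),\qquad q(x)=\eps\nabla\Theta(x),\\
 H=A(b,q)-\Lambda(b,q),\qquad V=\eps^{-2s}\big(\Lambda(b,q)-\Lambda(b,0)\big).
\end{gather*}
From now on $\Phi(x,\cdot)$ is the ground state of $A(b(x),q(x))$, so $H\Phi=0$. By
Lemma~\ref{lem:gs}(b), $\Theta$ is bounded in $C^2(B)$. Hence $|q|+|\nabla q|\le C\eps$, and parts
(b) and (c) give
\begin{equation}\label{eq:bounds}
 \|\nabla_x\Phi\|_*\le C,\qquad |\ip{z\Phi,\Phi}|\le C\eps,\qquad
 |V|+\eps|\nabla V|\le C\eps^{2-2s}\le C .
\end{equation}
Since $v=\omega+\eps z$, we have $-\cT S=\eps^{-2s}\big(\frac12|z|^2-q\cdot z-\Lambda(b,0)\big)$.
Therefore $f=e^{-S}w$ solves \eqref{eq:main} if and only if
\begin{equation}\label{eq:P}
 Pw:=\cT w+\eps^{-2s}Hw+(V+\sigma)w-Kw=0 .
\end{equation}
Likewise, $h=e^Sw^*$ solves the equation in \eqref{eq:adj} if and only if $P^*w^*=0$, where $P^*$
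is $P$ with $\cT$ and $K$ replaced by $-\cT$ and $K^*$.

\begin{lem}[Energy estimate]\label{lem:energy}
If $w\in Y$, $w|_{t=0}=0$ and $Pw=F\in L^2(Q\times\Ss)$, then
\[
 \|w\|_++\|w\|_Q\le C\big(\|w\|_-+\|\ip{F,\Phi}\|_{L^2(Q)}+\eps^s\|F\|_Q\big).
\]
In particular, $\cA^S:=e^S\cA e^{-S}$ is bounded from $L^2(\Sigma_-)$ to $L^2(\Sigma_+)$ uniformly
in $\eps$.
\end{lem}

\begin{proof}
By Schur's test, $K$ has norm at most $\|\kappa\|_1$ on $L^2(\Ss)$. Fix a constant
$\gamma\ge1+|V|+|\sigma|+\|\kappa\|_1$ independent of $\eps$, and put
$w^\perp=w-\ip{w,\Phi}\Phi$. Test the equation with $e^{-2\gamma t}w$. By \eqref{eq:green} and
Lemma~\ref{lem:gs}(a),
\[
 \tfrac12\|e^{-\gamma t}w\|_+^2+\int_Qe^{-2\gamma t}\big(\|w\|^2+c\eps^{-2s}\|w^\perp\|^2\big)
 \le\tfrac12\|w\|_-^2+\int_Qe^{-2\gamma t}\big(|\ip{F,\Phi}|\,\|w\|+\|F\|\,\|w^\perp\|\big).
\]
Young's inequality completes the proof.
\end{proof}

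The integrable kernel does not act at leading order, because the velocity average of $\Phi$ is
small. Indeed, $\|\Phi\|_{L^1(\Ss)}\le\|m^{-1}\|\,\|m\Phi\|\to0$ by dominated convergence, and for
every $R>0$,
\[
 |\ip{K\Phi,\Phi}|\le R\|\Phi\|_{L^1(\Ss)}^2+\|(\kappa-R)_+\|_1 .
\]
Letting $\eps\to0$ and then $R\to\infty$ gives
\begin{equation}\label{eq:Ksmall}
 \ip{K\Phi,\Phi}\to0\quad\text{uniformly in }x .
\end{equation}

Now fix a chord with direction $\omega$. We call $\chi(t,x)=\chi_0(x-t\omega)$ a \emph{tube} if
$0\le\chi_0\in C_c^\infty(\R^d)$ is supported so close to $x^\In-t^\In\omega$ that $\chi$ vanishes
on $\bar\Omega$ for $t\le0$ and for $t\ge T$. Tubes do not depend on $\eps$. Extend $\sigma$ by
zero, let $\sigma^\eps$ be its mollification at scale $\eps$, and set
\[
 a=\chi e^{-I[V+\sigma^\eps]},\qquad a^*=\chi e^{I[V+\sigma^\eps]} .
\]

\begin{prop}[Decomposition]\label{prop:dec}
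Let $w\in Y$ solve $Pw=0$ with $w|_{t=0}=0$ and $w|_{\Sigma_-}=a\Phi$. Let $w^*\in Y$ solve
$P^*w^*=0$ with $w^*|_{t=T}=0$ and $w^*|_{\Sigma_+}=a^*\Phi$. Then
\[
 w=a\Phi+r,\qquad w^*=a^*\Phi+r^*,\qquad
 \|r\|_Q+\|r\|_++\|r^*\|_Q\to0\quad\text{as }\eps\to0 .
\]
\end{prop}

\begin{proof}
The function $a\Phi$ is bounded and lies in $C^1(\bar Q;H^s)$, so $r\in Y$. We have
$(\partial_t+\omega\cdot\nabla_x)a=-(V+\sigma^\eps)a$, and $|a|+\eps|\nabla_xa|\le C$ by
\eqref{eq:bounds}. Thus $r$ has zero initial and incoming data and solves $Pr=-F$, where
\begin{equation}\label{eq:F}
 F=P(a\Phi)=(\sigma-\sigma^\eps)a\Phi+\eps(z\cdot\nabla_xa)\Phi+a\,v\cdot\nabla_x\Phi-aK\Phi .
\end{equation}
Each term is bounded in $L^2(Q\times\Ss)$. Since $\|\Phi\|=1$, we have
$\ip{\omega\cdot\nabla_x\Phi,\Phi}=0$, and so
\[
 \ip{F,\Phi}=(\sigma-\sigma^\eps)a+\eps\nabla_xa\cdot\ip{z\Phi,\Phi}
 +\eps a\ip{z\cdot\nabla_x\Phi,\Phi}-a\ip{K\Phi,\Phi}.
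\]
The first term tends to zero in $L^2(Q)$. The next two are $O(\eps)$ by \eqref{eq:bounds}, and the
last tends to zero by \eqref{eq:Ksmall}. Lemma~\ref{lem:energy} gives the claim for $r$. The proof
for $r^*$ is the same, with time reversed and the roles of $\Sigma_\pm$ exchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For use in Theorem~\ref{thm:avg}, we also estimate
\[
 M_{\lambda,\delta}=\int_{\Sigma_+}\cA_{\lambda,\delta}1\rd\xi .
\]
Take $\lambda=\eps^{-2-2s}$, so that $\lambda^{s/(1+s)}=\eps^{-2s}$ and
\[
 \cA_{\lambda,\delta}=\one^\Out e^{-\eps^{-2s}\Theta}\,\cA^S\,e^{\eps^{-2s}\Theta}\one^\In .
\]
By Lemma~\ref{lem:gs}(d),
\[
 D_\eps:=\Theta(x^\Out)-\Theta(x^\In)\ \longrightarrow\
 \mu_s\int_0^\ell b(x^\In+\tau\omega)^{\frac1{1+s}}\rd\tau .
\]
Let $C_0$ be twice a Lipschitz constant of $\Theta$, chosen independently of $\eps$.

\step{Step 1: upper bound}
The uniform bound on $\cA^S$ gives
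\begin{equation}\label{eq:upper}
 |M_{\lambda,\delta}|\le C\|\cA_{\lambda,\delta}\|_{L^2\to L^2}
 \le C\exp\big(-\eps^{-2s}(D_\eps-C_0\delta)\big).
\end{equation}

\step{Step 2: lower bound}
By convexity, the chord meets $\partial\Omega$ transversally. Fix $\delta$ so small that the gates
are disjoint and $\omega\cdot\nu\ge c$ on the outgoing gate. Choose a tube with
$\chi(t^\Out,x^\Out)>0$ whose support meets $(0,T)\times\partial\Omega$ only inside the two gates.

On the part of $\Sigma_-$ over the outgoing gate we have $|z|\ge c/\eps$. Since $\|m\Phi\|\le C$,
it follows that $\|a\Phi-\one^\In a\Phi\|_-=O(\eps)$. By Lemma~\ref{lem:energy} and
Proposition~\ref{prop:dec},
\[
 \cA^S(\one^\In a\Phi)=a\Phi+o(1)\quad\text{in }L^2(\Sigma_+).
\]
Put $\phi=\one^\In e^{-\eps^{-2s}\Theta}a\Phi$ and $\psi=\one^\Out e^{\eps^{-2s}\Theta}a\Phi$. The
probability density $\Phi^2$ concentrates at $v=\omega$, and $a\ge c\chi$. Hence, for small $\eps$,
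\[
 \int_{\Sigma_+}\psi\,\cA_{\lambda,\delta}\phi\rd\xi
 =\int_{\Sigma_+}\one^\Out a^2\Phi^2\rd\xi+o(1)\ge c_\delta>0 .
\]
The left side is at most $C\|\phi\|_{L^\infty}\|\psi\|_{L^\infty}\|\cA_{\lambda,\delta}\|_{L^2\to L^2}$.
If $k\ge0$, then by positivity it is also at most
$\|\phi\|_{L^\infty}\|\psi\|_{L^\infty}M_{\lambda,\delta}$. Using $\|\Phi\|_{L^\infty}\le C\eps^{-N}$,
we obtain
\begin{equation}\label{eq:lower}
 \|\cA_{\lambda,\delta}\|_{L^2\to L^2}\ge
 c_\delta\,\eps^{2N}\exp\big(-\eps^{-2s}(D_\eps+C_0\delta)\big),
\end{equation}
and the same bound for $M_{\lambda,\delta}$ if $k\ge0$. Estimates \eqref{eq:upper} and
\eqref{eq:lower} prove \eqref{eq:formula}. When $k\ge0$, they also prove \eqref{eq:formula} with
$M_{\lambda,\delta}$ in place of the norm.

\step{Step 3: recovery of $s$ and $b$}
Suppose $\cA_1=\cA_2$. For a fixed small $\delta$, formula \eqref{eq:formula} shows that
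$-\log\|\cA_{\lambda,\delta}\|_{L^2\to L^2}$ is comparable to $\lambda^{s_j/(1+s_j)}$ for both
$j=1$ and $j=2$. Hence $s_1=s_2=:s$. For $\theta\in L^\infty(\Omega)$, extended by zero, let
\[
 X\theta(y,\omega)=\int_\R\theta(y+t\omega)\rd t
\]
be the X-ray transform. By the Fourier slice theorem, $\theta=0$ if $X\theta(\cdot,\omega)=0$
almost everywhere for each $\omega$. Formula \eqref{eq:formula} says that $b_1^{1/(1+s)}$ and
$b_2^{1/(1+s)}$ have the same transform, so $b_1=b_2$ in $\Omega$.

\step{Step 4: recovery of $\sigma$}
Use the same extension of $b$ for both media. Then they share $S$, $\Phi$, $H$ and $V$. Put
$\tilde\sigma=\sigma_1-\sigma_2$ and $\tilde K=K_1-K_2$. Let $f_1$ solve the first forward problem
with data $\phi$, and let $h_2$ solve the second adjoint problem with data $\psi$. For
$\zeta\in C^1(\bar Q)$, formula \eqref{eq:green} applied to $\zeta f_1$ and $h_2$ gives
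\begin{equation}\label{eq:identity}
 \int_Q\ip{(\cT\zeta-\zeta\tilde\sigma+\zeta\tilde K)f_1,h_2}
 =\int_{\Sigma_+}\zeta\psi\,\cA_1\phi\rd\xi-\int_{\Sigma_-}\zeta\phi\,h_2\rd\xi .
\end{equation}
Taking $\zeta=1$ and both media equal to the second one, we also get
\begin{equation}\label{eq:dual}
 \int_{\Sigma_-}\phi\,h_2\rd\xi=\int_{\Sigma_+}\psi\,\cA_2\phi\rd\xi .
\end{equation}
Since $\cA_1=\cA_2$, the right side of \eqref{eq:identity} vanishes for $\zeta=1$. Choose
$f_1=e^{-S}w_1$ and $h_2=e^Sw_2^*$, with $w_1$ and $w_2^*$ from Proposition~\ref{prop:dec}. The
exponentials cancel, and
\begin{equation}\label{eq:orth}
 \int_Q\ip{(\tilde\sigma-\tilde K)w_1,w_2^*}=0 .
\end{equation}
The product $a_1a_2^*=\chi^2e^{-I[\tilde\sigma^\eps]}$ is bounded and converges to
$\chi^2e^{-I[\tilde\sigma]}$ in $L^2(Q)$. By Proposition~\ref{prop:dec} and \eqref{eq:Ksmall}, the
limit of \eqref{eq:orth} is $\int_Q\chi^2\theta=0$ with $\theta=\tilde\sigma e^{-I[\tilde\sigma]}$.
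For any $\theta\in L^\infty(\Omega)$,
\begin{equation}\label{eq:tube}
 \int_Q\chi^2\theta\rd x\rd t=\int_{\R^d}\chi_0(y)^2X\theta(y,\omega)\rd y .
\end{equation}
The chord with direction $\omega$ and the tube around it are arbitrary, so
$X\theta(\cdot,\omega)=0$ almost everywhere. Now $\theta=-\omega\cdot\nabla e^{-I[\tilde\sigma]}$.
Thus $I[\tilde\sigma]$ takes the same value at both ends of almost every chord with direction
$\omega$, which means $X\tilde\sigma(\cdot,\omega)=0$ almost everywhere. As $\omega$ is arbitrary,
$\tilde\sigma=0$. \qed

\subsection{Angularly averaged data}
\begin{proof}[Proof of Theorem~\ref{thm:avg}]
The weights in \eqref{eq:gated} do not depend on $v$, so $\cB$ determines $M_{\lambda,\delta}$.
Steps 1--3 above give $s_1=s_2$ and $b_1=b_2$.

Now let $k_1=k_2$ and let $\tilde\sigma=\sigma_1-\sigma_2$ be continuous. Fix a chord. Identities
\eqref{eq:identity} and \eqref{eq:dual} only require that the two media share $s$ and $b$. Apply
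them with $\phi=\one^\In$ and $\psi=\one^\Out$. Since $\cB_1=\cB_2$,
\[
 \int_{\Sigma_+}\psi\,\cA_1\phi\rd\xi=\int_{\Sigma_-}\phi\,h_2\rd\xi=M_{0,\delta},
\]
and both integrands are nonnegative. For small $\delta$ we have $M_{0,\delta}>0$, because
$M_{\lambda,\delta}\le C_\lambda M_{0,\delta}$ and $M_{\lambda,\delta}>0$ for large $\lambda$.
Define the nonnegative measure $\rho_\delta=M_{0,\delta}^{-1}f_1h_2\rd t\rd x\rd v$. Then
\eqref{eq:identity} reads
\begin{equation}\label{eq:rho}
 \int(\cT\zeta-\tilde\sigma\zeta)\rd\rho_\delta
 =\zeta(t^\Out,x^\Out)-\zeta(t^\In,x^\In)+O(\delta),\qquad \zeta\in C^1(\bar Q).
\end{equation}
Let $\gamma=1+\max|\tilde\sigma|$. The choice $\zeta=e^{\gamma t}$ bounds the mass of
$\rho_\delta$. Hence a subsequence converges weakly as $\delta\to0$ to a measure $\rho\ge0$ on
$\bar Q\times\Ss$, which satisfies \eqref{eq:rho} without the error term.

The function $\tau=t-t^\In-(x-x^\In)\cdot\omega$ vanishes at $(t^\In,x^\In)$ and $(t^\Out,x^\Out)$,
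and $\cT\tau=1-v\cdot\omega\ge0$. Let $\tau_\pm$ be its positive and negative parts. For
$\zeta=\tau_+^2e^{\gamma t}-\tau_-^2e^{-\gamma t}$ we find
\[
 \cT\zeta-\tilde\sigma\zeta\ge\tau_+^2e^{\gamma t}+\tau_-^2e^{-\gamma t},
\]
so $\tau=0$ on the support of $\rho$. The choice $\zeta=\tau$ then shows that $v=\omega$ there.

Finally, take $\zeta=e^{I[\theta_i]}$, where $\theta_i$ are smooth and converge uniformly on $B$ to
a continuous extension of $\tilde\sigma$. On the support of $\rho$ we have
$\cT\zeta-\tilde\sigma\zeta=(\theta_i-\tilde\sigma)\zeta$, which tends to zero uniformly. So the
integral of $\tilde\sigma$ over the chord vanishes. The chord is arbitrary, and therefore
$\tilde\sigma=0$.
\end{proof}

\section{Recovery of the Scattering Kernel: Velocity Averages}\label{sec:k}

In this section $k$ is bounded. Its contribution to \eqref{eq:orth} has size $\eps^n$, so
convergence of the remainders in $L^2$ is not enough to isolate it. We show that their velocity
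averages are negligible compared with that of $\Phi$. Put
\[
 p=\frac n2+1+s .
\]
Since $2(p-1)=n+2s$, polar coordinates give $\|m^{1-p}\|\le C\eps^{n/2}$ and
$\|m^{1-p}\one_{|z|>R}\|\le C\eps^{n/2}R^{-s}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:avg}
 \int_\Ss|u|\rd v\le C\eps^{n/2}\|m^{p-1}u\|,\qquad
 \int_{|z|>R}|u|\rd v\le C\eps^{n/2}R^{-s}\|m^{p-1}u\| .
\end{equation}
As $k$ is bounded and $m\le C/\eps$, the first inequality implies
\begin{equation}\label{eq:Kw}
 \|m^{p-1}Ku\|\le C\eps^{-s}\|m^{p-1}u\| .
\end{equation}
Weighted norms are controlled by the following lemma, proved in Appendix~\ref{app:mom}.

\begin{lem}\label{lem:mom}
For all $x\in\bar\Omega$ and $u\in H^s$,
\[
 \tfrac14\|m^{p+1}u\|^2\le\ip{Hu,m^{2p}u}+C\|u\|^2 .
\]
\end{lem}

\begin{prop}\label{prop:mom}
We have $\|m^{p+1}\Phi\|\le C$ uniformly in $x$. If $k$ is bounded, the remainders in
Proposition~\ref{prop:dec} satisfy $\|m^{p+1}r\|_Q+\|m^{p+1}r^*\|_Q\to0$.
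\end{prop}

\begin{proof}
The first claim is Lemma~\ref{lem:mom} with $u=\Phi$. If $\partial$ is a derivative in $\beta$ or
$q$, then $H\partial\Phi=(\partial\Lambda-\partial A)\Phi$. Here $\nabla_qA=-z$, and the eigenvalue
equation gives
\[
 (\partial_\beta A)\Phi=\eps^{2s}L_s\Phi=\beta^{-1}\big(\Lambda+q\cdot z-\tfrac12|z|^2\big)\Phi .
\]
Thus $|H\partial\Phi|\le Cm^2\Phi$, and
$\ip{H\partial\Phi,m^{2p}\partial\Phi}\le C\|m^{p+1}\Phi\|\,\|m^{p+1}\partial\Phi\|$.
Lemma~\ref{lem:mom} and the chain rule yield $\|m^{p+1}\nabla_x\Phi\|\le C$. With \eqref{eq:Kw},
this shows that the source \eqref{eq:F} satisfies $\|m^{p-1}F\|\le C\eps^{-s}$.

The equation for $r$ is
\[
 \eps^{2s}\cT r+Hr=G,\qquad G=\eps^{2s}\big(Kr-(V+\sigma)r-F\big),
\]
and $\|m^{p-1}G\|_Q\le C\eps^s(\|m^{p+1}r\|_Q+1)$. Test it with $m^{2p}r$. The transport term is
nonnegative by \eqref{eq:green}, since $m$ depends only on $v$ and $r$ has zero initial and
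incoming data. Lemma~\ref{lem:mom} gives
\[
 \tfrac14\|m^{p+1}r\|_Q^2\le C\|r\|_Q^2+C\eps^s\big(\|m^{p+1}r\|_Q+1\big)\|m^{p+1}r\|_Q .
\]
These norms are finite for each $\eps$, and $\|r\|_Q\to0$. Hence $\|m^{p+1}r\|_Q\to0$. The proof
for $r^*$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
By Theorem~\ref{thm:main}, the two media share $s$, $b$ and $\sigma$. So $a_1a_2^*=\chi^2$, and
\eqref{eq:orth} becomes $\int_Q\ip{\tilde Kw_1,w_2^*}=0$. Let $\tilde k=k_1-k_2$. Suppose that, for
$j=0$ or $j=1$,
\begin{equation}\label{eq:hyp}
 |\tilde k(x,\eta)|\le C(1-\eta)^j
 \qquad\text{and}\qquad
 \alpha_j(x)=\lim_{\eta\to1}\frac{\tilde k(x,\eta)}{(1-\eta)^j}\ \text{ exists}
\end{equation}
for almost every $x$. We claim that $\alpha_j=0$. This suffices. Indeed, \eqref{eq:hyp} holds for
$j=0$ with $\alpha_0=\tilde k(\cdot,1)$. Once $\alpha_0=0$, it holds for $j=1$ with
$\alpha_1=-\partial_\eta\tilde k(\cdot,1)$.

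\step{Contribution from the remainders}
Let $z'$ and $m'$ be the values of $z$ and $m$ at $v'$. Then
$1-v\cdot v'=\frac12\eps^2|z-z'|^2\le\frac12\eps^2(mm')^2$. By \eqref{eq:hyp} and \eqref{eq:avg},
\[
 |\ip{\tilde Ku_1,u_2}|\le C\eps^{n+2j}\|m^{p+1}u_1\|\,\|m^{p+1}u_2\| .
\]
By Proposition~\ref{prop:mom}, every term of $\int_Q\ip{\tilde Kw_1,w_2^*}$ that contains $r_1$ or
$r_2^*$ is $o(\eps^{n+2j})$. Therefore
\begin{equation}\label{eq:lead}
 \int_Q\chi^2\,\eps^{-n-2j}\ip{\tilde K\Phi,\Phi}\to0,
\end{equation}
and the integrand is uniformly bounded.

\step{Contribution from the ground state}
Fix $x$. By the second inequality in \eqref{eq:avg}, the region where $|z|>R$ or $|z'|>R$
contributes $O(R^{-s})$ to $\eps^{-n-2j}\ip{\tilde K\Phi,\Phi}$. In the remaining region we use the
chart $v_\eps$ and Lemma~\ref{lem:gs}(d). Letting $\eps\to0$ and then $R\to\infty$, we obtain
\[
 \eps^{-n-2j}\ip{\tilde K\Phi,\Phi}\to\alpha_j(x)\,\Gamma_j(b(x)),\qquad
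 \Gamma_j(\beta)=\iint\Big(\frac{|y-y'|^2}{2}\Big)^jU_\beta(y)U_\beta(y')\rd y\rd y' .
\]
The number $\Gamma_j(\beta)$ is positive and independent of $\omega$. It is bounded on $b(\Omega)$
by \eqref{eq:avg}, Proposition~\ref{prop:mom} and Fatou's lemma. Dominated convergence in
\eqref{eq:lead}, together with \eqref{eq:tube}, shows that $\alpha_j\Gamma_j(b)$ has zero X-ray
transform. Hence $\alpha_j=0$.
\end{proof}

\subsection{Examples}\label{sec:examples}
First let $k=\sigma_{\rm sc}(x)k_0(v\cdot v')$, where $\sigma_{\rm sc}\in L^\infty(\Omega)$ and
$k_0\in C^1[-1,1]$ is a known phase function with $k_0(1)>0$. This includes isotropic and Rayleigh
scattering. By Theorems~\ref{thm:main} and~\ref{thm:k}, $\cA$ determines $s$, $b$, $\sigma$ and
$\sigma_{\rm sc}$.

Next consider the Henyey--Greenstein kernel
\[
 k(x,\eta)=\frac{\sigma_{\rm sc}(x)}{|\Ss|}\,
 \frac{1-g(x)^2}{\big(1+g(x)^2-2g(x)\eta\big)^{d/2}},
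\]
where $0<\sigma_{\rm sc}\in L^\infty(\Omega)$ and $g$, with $\|g\|_{L^\infty}<1$, are both unknown.
The ratio $\partial_\eta k(x,1)/k(x,1)$ equals $d\cdot g/(1-g)^2$, which is strictly increasing in
$g\in(-1,1)$. So $\cA$ determines $g$, and then $k(x,1)$ gives $\sigma_{\rm sc}$. In both examples
every coefficient of \eqref{eq:main} is determined.

\appendix

\section{Well-posedness of the Forward Problem}\label{app:wp}

\begin{proof}[Proof of Lemma~\ref{lem:wp}]
\emph{Traces.} Formula \eqref{eq:green} holds for functions in $C^1(\bar Q;H^s)$ by the divergence
theorem. Let $f\in Y$. Since $Q$ is convex, we can dilate $f$ about an interior point of $Q$ and
then mollify in $(t,x)$. This gives $f_i\in C^\infty(\bar Q;H^s)$ with
\[
 |f_i|\le\|f\|_{L^\infty},\qquad f_i\to f\ \text{in }L^2(Q;H^s),\qquad
 \cT f_i\to\cT f\ \text{in }L^2(Q;H^{-s}).
\]
Let $\zeta$ be a smooth cutoff supported near a point of $\Sigma_+$, of $\Sigma_-$, or of
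$\{0,T\}\times\Omega\times\Ss$. Apply \eqref{eq:green} with both functions equal to
$\zeta(f_i-f_l)$. Only one boundary term is present, so the traces of $f_i$ are Cauchy in $L^2$
near that point. They are uniformly bounded and the boundary measures are finite. Hence they
converge in $L^2$ on each boundary piece. The same argument shows that the limit does not depend on
the approximation. Passing to the limit proves \eqref{eq:green} on $Y$, and nonnegative functions
have nonnegative traces.

\emph{Uniqueness.} Test \eqref{eq:main} with $e^{-2\gamma t}f$, where
$\gamma=1+\|\sigma\|_{L^\infty}+\|\kappa\|_1$. This gives $\|f\|_++\|f\|_Q\le C\|\phi\|_-$.

\emph{Existence.} The form $\cE$ is a Dirichlet form and $L_s1=0$, so $e^{-tL_s}$ preserves
positivity and constants. Replace $L_s$ by the bounded operator $L^{(i)}=i(1-e^{-L_s/i})$,
$i\in\mathbb N$. The equation becomes
\[
 \cT f_i+(ib+\sigma)f_i=ib\,e^{-L_s/i}f_i+Kf_i ,
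\]
which we solve by iteration along characteristics. The function $e^{\gamma t}\|\phi\|_{L^\infty}$
is a supersolution of the equation with $|k|$ in place of $k$. It therefore dominates the iteration
series, and $|f_i|\le e^{\gamma t}\|\phi\|_{L^\infty}$. If $k,\phi\ge0$, then $f_i\ge0$.

The energy identity gives $\int_Q\ip{L^{(i)}f_i,f_i}\le C$. Let $f$ be a weak-$*$ limit point of
$f_i$. The operators $L^{(i)}$ increase to $L_s$, so lower semicontinuity gives
$\int_Q\ip{L^{(l)}f,f}\le C$ for every $l$. By monotone convergence, $f\in L^2(Q;H^s)$. For smooth
$\zeta$ we have $L^{(i)}\zeta\to L_s\zeta$ in $L^2$. If $\zeta$ vanishes on $\Sigma_+$ and at
$t=T$, we conclude that
\[
 \int_Q\ip{f,-\cT\zeta+bL_s\zeta+\sigma\zeta-K^*\zeta}=\int_{\Sigma_-}\phi\zeta\rd\xi .
\]
Thus $f$ solves \eqref{eq:main} and lies in $Y$. Comparison with \eqref{eq:green} identifies its
initial and incoming traces.

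Finally, the substitution $(t,v)\mapsto(T-t,-v)$ turns \eqref{eq:adj} into a forward problem with
admissible coefficients.
\end{proof}

\section{The Ground State}\label{app:gs}

\begin{proof}[Proof of Lemma~\ref{lem:gs}]
The Fourier transform turns $A_0(\beta)$ into the Schr\"odinger operator
$-\frac12\Delta+\beta|\xi|^{2s}$. A Schr\"odinger operator with a continuous nonnegative potential
tending to infinity has discrete spectrum and a simple lowest eigenvalue
\cite[Theorems XIII.47 and XIII.67]{RS}. By scaling, that eigenvalue is $\mu_s\beta^{1/(1+s)}$.

Since $|q\cdot z|\le|q|(1+\frac12|z|^2)$, the form of $A(\beta,q)+1$ lies between $1-|q|$ and
$1+|q|$ times that of $A(\beta,0)+1$. For $|q|\le\frac12$ it is uniformly equivalent to
$\|\cdot\|_*^2$. Let $\Lambda\le\Lambda'$ be the two lowest eigenvalues of $A$, counted with
multiplicity.

\step{Convergence of the eigenvalues}
Consider a sequence with $(\eps,q)\to0$ and $\beta\to\beta_0\in J$. We show that $\Lambda$ and
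$\Lambda'$ converge to the two lowest eigenvalues of $A_0(\beta_0)$.

For the upper bound, take $U\in C_c^\infty(\R^n)$. Define $u$ by $u\circ v_\eps=\eps^{-n/2}U$, and
by zero outside the chart. The norm of $u$, its potential energy and, if $s=1$, the quantity
$\eps^2\cE(u,u)$ converge to their Euclidean counterparts. If $s<1$, split the double integral
\[
 \eps^{2s}\cE(u,u)=\frac{c_{n,s}}2\,\eps^{2s}\iint\frac{(u(v)-u(v'))^2}{|v-v'|^{n+2s}}\rd v\rd v' .
\]
Pairs with both points in a small cap $|v-\omega|<\varrho$ contribute at most
$(1+C\varrho^2)\|(-\Delta)^{s/2}U\|_{L^2}^2$. The other pairs contribute
$O(\eps^{2s}\varrho^{-2s})$. Let $\eps\to0$ and then $\varrho\to0$. Since $C_c^\infty$ is dense in
the form domain of $A_0(\beta_0)$, the min-max principle gives the upper bound.

For the lower bound, suppose $\|u_\eps\|_*\le C$ and put $U_\eps=\eps^{n/2}u_\eps\circ v_\eps$.
These functions are bounded in $H^s$ on each ball, and $\int_{|z|>R}u_\eps^2\le CR^{-2}$. By
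Rellich's theorem, a subsequence converges in $L^2_{\rm loc}$ to some $U$ with no loss of mass. By
lower semicontinuity on each ball, the form of $A_0(\beta_0)$ at $U$ is at most
$\liminf\ip{Au_\eps,u_\eps}$. Apply this to the first two eigenfunctions and their linear
combinations. Their limits are orthonormal, so the min-max principle gives the lower bound.

It follows that $\Lambda'-\Lambda\ge c$ and $|\Lambda|+|\Lambda'|\le C$ for all $\beta\in J$ and
small $\eps+|q|$. As $\cE(|u|,|u|)\le\cE(u,u)$, we may take $\Phi\ge0$. Every limit point of
$\eps^{n/2}\Phi\circ v_\eps$ is then a nonnegative normalized ground state of $A_0(\beta_0)$. This
proves (d).

\step{Uniform estimates}
For $u\perp\Phi$, the spectral theorem gives
\[
 \ip{(A-\Lambda)u,u}\ge\frac{\Lambda'-\Lambda}{\Lambda'+1}\ip{(A+1)u,u}\ge c\|u\|_*^2,
\]
which is (a). The form of $A$ is affine in $(\beta,q)$ and has the fixed domain $H^s$. A simple
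isolated eigenvalue of such a family and its eigenprojection are analytic in the parameters
\cite[Chapter VII]{Kato}. The identity $\Phi=(\Lambda+1)(A+1)^{-1}\Phi$ then gives smoothness in
$H^s$.

Clearly $\|\Phi\|_*\le C$. Let $\partial$ and $\partial'$ be derivatives in $\beta$ or $q$. Then
$|\ip{(\partial A)u,u'}|\le\|u\|_*\|u'\|_*$. We have $\partial\Phi\perp\Phi$ and
$(A-\Lambda)\partial\Phi=(\partial\Lambda-\partial A)\Phi$. Pairing with $\partial\Phi$ and using
(a) gives $\|\partial\Phi\|_*\le C$. The bounds on the derivatives of $\Lambda$ follow from
\[
 \partial\Lambda=\ip{(\partial A)\Phi,\Phi},\qquad
 \partial'\partial\Lambda=2\ip{(\partial A)\Phi,\partial'\Phi}.
\]
The operator $L_s$ commutes with orthogonal maps and has form domain $H^s$. So $1+L_s$ acts on
spherical harmonics of degree $l$ as a scalar comparable to $(1+l)^{2s}$, and its inverse gains
$2s$ derivatives. By the eigenvalue equation, $(1+L_s)\Phi$ equals $\Phi$ times an affine function
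of $v$ with coefficients $O(\eps^{-2-2s})$. Finitely many iterations and the Sobolev embedding give
$\|\Phi\|_{L^\infty}\le C\eps^{-N}$. This proves (b).

Finally, $\nabla_q\Lambda=-\ip{z\Phi,\Phi}$. At $q=0$ the function $\Phi$ is invariant under the
orthogonal maps that fix $\omega$, so this vector is parallel to $\omega$. It is $O(\eps)$ there,
because $z\cdot\omega=-\eps|z|^2/2$. The bound on the second derivatives of $\Lambda$ now gives (c).
\end{proof}

\section{A Weighted Inequality}\label{app:mom}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
We claim that
\begin{equation}\label{eq:comm}
 \eps^{2s}\cE(u,m^{2p}u)\ge-C\|m^pu\|\,\|m^{p+1}u\| .
\end{equation}
The potential in $H$ is at least $\frac12m^2-Cm$, so \eqref{eq:comm} implies
\[
 \ip{Hu,m^{2p}u}\ge\tfrac12\|m^{p+1}u\|^2-C\|m^pu\|\,\|m^{p+1}u\| .
\]
The lemma then follows from $m^p\le R^{-1}m^{p+1}+R^p$, with $R$ large, and Young's inequality.

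Let $W=m^p$. If $s=1$, then $\cE(u,W^2u)=\|\nabla_v(Wu)\|^2-\|u\nabla_vW\|^2$ and
$\eps|\nabla_vW|\le pm^{p-1}$. This proves \eqref{eq:comm} in that case.

Let $s<1$, and denote values at $v'$ by primes. The identity
\[
 (u-u')(W^2u-W'^2u')=(Wu-W'u')^2-(W-W')^2uu'
\]
and symmetry give
\[
 -\eps^{2s}\cE(u,W^2u)\le
 C\eps^{-n}\iint_{m'\le m}\frac{(W-W')^2}{|z-z'|^{n+2s}}\,|u|\,|u'|\rd v\rd v' .
\]
Where $|z-z'|\le m/2$, we have $m/2\le m'\le m$ and $|W-W'|\le pm^{p-1}|z-z'|$. Moreover,
\[
 \eps^{-n}\int_{|z-z'|\le R}|z-z'|^{2-n-2s}\rd v'\le CR^{2-2s}\qquad\text{for all }R>0 .
\]
Using $|uu'|\le u^2+u'^2$, we see that this region contributes at most $C\|m^{p-s}u\|^2$. Where
$|z-z'|>m/2$, the fraction is at most $Cm^{2p-n-2s}=Cm^2$. By \eqref{eq:avg}, this region
contributes at most
\[
 C\eps^{-n}\|m^2u\|_{L^1(\Ss)}\|u\|_{L^1(\Ss)}\le C\|m^{p+1}u\|\,\|m^{p-1}u\| .
\]
Since $m\ge1$, the two bounds prove \eqref{eq:comm}.
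\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic
Equations}, Princeton University Press, 1982.

\bibitem{AS} R. Alonso and W. Sun, \emph{The radiative transfer equation in the forward-peaked
regime}, Comm. Math. Phys. 338 (2015), 1233--1286.

\bibitem{Bal} G. Bal, \emph{Inverse transport theory and applications}, Inverse Problems 25 (2009),
053001.

\bibitem{BJ09} G. Bal and A. Jollivet, \emph{Time-dependent angularly averaged inverse transport},
Inverse Problems 25 (2009), 075010.

\bibitem{BJ10} G. Bal and A. Jollivet, \emph{Stability for time-dependent inverse transport}, SIAM
J. Math. Anal. 42 (2010), 679--700.

\bibitem{BP1} G. Bal and B. Palacios, \emph{Pencil-beam approximation of stationary
Fokker--Planck}, SIAM J. Math. Anal. 52 (2020); arXiv:1910.12150.

\bibitem{BP2} G. Bal and B. Palacios, \emph{Pencil-beam approximation of fractional
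Fokker--Planck}, arXiv:2012.01906.

\bibitem{BC} E. Bouin and V. Calvez, \emph{A kinetic eikonal equation}, C. R. Math. Acad. Sci.
Paris 350 (2012), 243--248.

\bibitem{CLW} K. Chen, Q. Li and L. Wang, \emph{Stability of inverse transport equation in
diffusion scaling and Fokker--Planck limit}, SIAM J. Appl. Math. 78 (2018); arXiv:1708.03063.

\bibitem{CS96} M. Choulli and P. Stefanov, \emph{Inverse scattering and inverse boundary value
problems for the linear Boltzmann equation}, Comm. Partial Differential Equations 21 (1996),
763--785.

\bibitem{CS99} M. Choulli and P. Stefanov, \emph{An inverse boundary value problem for the
stationary transport equation}, Osaka J. Math. 36 (1999), 87--104.

\bibitem{Chung} F. J. Chung, \emph{Inverse radiative transport on non-convex domains},
arXiv:2611.33391.

\bibitem{GPR} C. Gomez, O. Pinaud and L. Ryzhik, \emph{Hypoelliptic estimates in radiative
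transfer}, Comm. Partial Differential Equations 41 (2016), 150--184.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LZ} R.-Y. Lai and H. Zhou, \emph{The BGK model with in-flow boundary condition: forward
and inverse problems}, arXiv:2607.02831.

\bibitem{LS} Q. Li and W. Sun, \emph{Applications of kinetic tools to inverse transport problems},
arXiv:1908.00094.

\bibitem{PWIF} L. T. Perelman, J. Wu, I. Itzkan and M. S. Feld, \emph{Photon migration in turbid
media using path integrals}, Phys. Rev. Lett. 72 (1994), 1341--1344.

\bibitem{Pomraning} G. C. Pomraning, \emph{The Fokker--Planck operator as an asymptotic limit},
Math. Models Methods Appl. Sci. 2 (1992), 21--36.

\bibitem{RaSy} Rakesh and W. W. Symes, \emph{Uniqueness for an inverse problem for the wave
equation}, Comm. Partial Differential Equations 13 (1988), 87--96.

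\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of
Operators}, Academic Press, 1978.

\end{thebibliography}
\end{document}
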